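\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Hesse's claim and general Artinian reductions]
{Hesse's claim and the Lefschetz properties of general Artinian reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any reduced standard graded Gorenstein algebra in characteristic zero. Let $A$ be its quotient by a general system of parameters of degrees $e_1\ge e_2\ge\cdots$, and let $s$ be the socle degree of $A$. We prove that, for a general linear form $L$ and for $a<b$ with $a+b\le s$, the map $\times L^{b-a}:[A]_a\to[A]_b$ is injective if $a\le e_1$ or $b\le e_1+e_2$. In particular, the dual generator of the general Artinian reduction of a reduced arithmetically Gorenstein scheme never has vanishing hessian. For linear parameters both bounds are optimal. The proof rests on an identity of Gordan--Noether type in finite algebras. This identity also gives a valid form of Hesse's claim for hessians of every order, and the weak Lefschetz Property for a class of complete intersections with no general equation.
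\end{abstract}

\maketitle

\section{Introduction}

Hesse claimed that only cones have vanishing hessian. Gordan and Noether \cite{GN} showed that this is correct for forms in at most four variables and wrong from five variables on, the simplest counterexamples being the Perazzo forms. By the work of Maeno and Watanabe \cite{MW}, this is a statement about Artinian Gorenstein algebras. The hessian of order $j$ of a form $F$ of degree $s$ is the determinant of $\times L^{s-2j}:[A_F]_j\to[A_F]_{s-j}$ on the apolar algebra $A_F$. Thus each counterexample to Hesse's claim gives an algebra without the strong Lefschetz Property. Fiorindo, Mezzetti and Mir\'o-Roig \cite{FMM} studied these algebras for Perazzo $3$-folds. They proved that, in degree at least $5$, those with maximal Hilbert function fail the weak Lefschetz Property as well.

One would like to know whether such failures reach the Gorenstein algebras that come from geometry. Migliore and Nagel asked whether the general Artinian reduction of a reduced arithmetically Gorenstein set of points has the weak Lefschetz Property in characteristic zero (see \cite{MN}). For Stanley--Reisner rings of simplicial spheres, the corresponding statement is the algebraic $g$-theorem of Adiprasito \cite{Ad} and of Papadakis and Petrotou \cite{PP}. In full generality the answer is negative, because there are Gorenstein domains with non-unimodal $h$-vector \cite{U}. The problem that remains is to find how much of the Lefschetz properties is forced by reducedness alone.

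Our main result, Theorem \ref{main}, addresses this problem in every dimension and codimension and for parameters of arbitrary degrees. Let $R$ be a reduced standard graded Gorenstein algebra. Let $A$ be its quotient by general parameters of degrees $e_1\ge e_2\ge\cdots$, with socle degree $s$. We show that, for $a<b$ and $a+b\le s$,
\[
\times L^{b-a}:[A]_a\longrightarrow[A]_b
\quad\text{is injective if}\quad a\le e_1\quad\text{or}\quad b\le e_1+e_2 .
\]
So the hessians of order at most $e_1$ are all nonzero. Moreover, $A$ has the weak Lefschetz Property as soon as $e_1+e_2\ge s/2$.

For linear parameters, the theorem says that a form with vanishing hessian, of Perazzo type or of any other type, is never the dual generator of the general Artinian reduction of $R$ (Corollary \ref{linear}). In this case neither bound can be raised (Remark \ref{sharp}). As a numerical consequence, the inequalities proved by Stanley \cite{St} for $h$-vectors of Cohen--Macaulay domains hold for all reduced Gorenstein algebras (Corollary \ref{stanley}).

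The method gives two further results. The first is a correct version of Hesse's claim. Write any form as a sum of powers of linear forms, and divide the coefficients by the values of a general form of degree $e$. The resulting form, if nonzero, has nonzero hessian of order $e$ (Theorem \ref{hesse}). Sums of powers with general coefficients were studied by Altafi \cite{Al}. Here the coefficients are arbitrary, and the number of free parameters does not grow with the number of summands.

The second concerns the conjecture that all Artinian complete intersections in characteristic zero have the weak Lefschetz Property. It is known in codimension three \cite{HMNW} and open in higher codimension; see \cite{BMMN} for recent progress. We do not settle it. We prove it when all the equations but one define a reduced set of points with $h$-vector $(h_0,\dots,h_\tau)$ and the remaining equation has degree at least $\tau-3$ (Theorem \ref{ci}). Earlier results in which one degree is large with respect to the others are in \cite{W} and \cite{MM}.

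The article is organized as follows. Section \ref{prelim} collects the facts we need on higher hessians, on Gorenstein algebras of dimension one and on general parameters. In Section \ref{identity} we prove the basic identity and deduce our version of Hesse's claim. Section \ref{reductions} contains the main theorem, and Section \ref{cisection} the application to complete intersections. In the last section we discuss the limits of these results.

\section{Lefschetz properties and Gorenstein algebras}\label{prelim}

The ground field $K$ is algebraically closed of characteristic zero. We put $S=K[y_0,\dots,y_n]$, and all graded algebras are quotients of $S$ by homogeneous ideals. The $h$-vector of a Cohen--Macaulay graded algebra is the Hilbert function of its quotient by a linear system of parameters. We will often use that the $k$-th powers of linear forms span $[S]_k$.

\subsection{Lefschetz properties and hessians}

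The ring $S$ acts on $K[x_0,\dots,x_n]$ by $y_i=\partial/\partial x_i$. The graded Artinian Gorenstein algebras of socle degree $s$ are the algebras $A_F=S/\Ann_S(F)$ with $F$ a nonzero form of degree $s$. We call $F$ the \emph{dual generator}.

\begin{definition}
A graded Artinian algebra $A$ has the \emph{weak Lefschetz Property} (WLP) if there is a linear form $L$ such that all the maps $\times L:[A]_i\to[A]_{i+1}$ have maximal rank. It has the \emph{strong Lefschetz Property} (SLP) if the same is true of all the maps $\times L^k:[A]_i\to[A]_{i+k}$.
\end{definition}

Let $A$ be Gorenstein of socle degree $s$. By duality, the WLP amounts to the injectivity of $\times L:[A]_{b-1}\to[A]_b$ for $b\le(s+1)/2$. Likewise, the SLP amounts to the injectivity of $\times L^{s-2j}:[A]_j\to[A]_{s-j}$ for $j\le s/2$.

For $j\le s/2$, choose a basis $w_1,\dots,w_h$ of $[A_F]_j$. The \emph{hessian of order $j$} of $F$ is $\hess^j_F=\det(w_\alpha w_\beta(F))$. If $V(F)$ is not a cone, then $\hess^1_F$ is the classical hessian.

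\begin{theorem}[{\cite[Theorem 3.1 and its proof]{MW}}]\label{MW}
We have $\hess_F^j\neq0$ if and only if $\times L^{s-2j}:[A_F]_j\to[A_F]_{s-j}$ is bijective for some linear form $L$.
\end{theorem}

\subsection{Gorenstein algebras of dimension one}

Let $R$ be a graded Gorenstein algebra of dimension one with $h$-vector $(h_0,\dots,h_\tau)$. Fix a linear nonzerodivisor $z$ and consider the finite $K$-algebra $\Lambda=R/(z-1)$.

Since $R$ is free over $K[z]$, each $[R]_i$ maps isomorphically onto a subspace $\Lambda_i\subset\Lambda$. We use the same letter for a form and for its image. We have
\[
K=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_\tau=\Lambda,
\qquad \Lambda_i/\Lambda_{i-1}=[R/(z)]_i .
\]
Also $\Lambda_i=0$ for $i<0$ and $\Lambda_i=\Lambda$ for $i\ge\tau$. As $R\subset R[z^{-1}]\cong\Lambda[z,z^{-1}]$, a form is a nonzerodivisor of $R$ exactly when it is a unit of $\Lambda$. Similarly, it is nilpotent in $R$ exactly when it is nilpotent in $\Lambda$.

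The next lemma is the classical Cayley--Bacharach duality.

\begin{lemma}\label{residue}
There is a linear map $\rho:\Lambda\to K$ such that the pairing $(u,v)\mapsto\rho(uv)$ is nondegenerate and $\Lambda_i^\perp=\Lambda_{\tau-1-i}$ for all $i$.

Let $g\in[R]_e$ be a nonzerodivisor with $e\ge1$, so that $R/(g)$ has socle degree $s=\tau+e-1$. Then a form $w\in[R]_i$ is zero in $R/(g)$ if and only if $\rho(wv/g)=0$ for all $v\in\Lambda_{s-i}$.
\end{lemma}

\begin{proof}
Since $h_\tau=1$, we can choose $\rho$ with kernel $\Lambda_{\tau-1}$. Then $\Lambda_{\tau-1-i}\subset\Lambda_i^\perp$. Let $u\in\Lambda_m\setminus\Lambda_{m-1}$. Because $R/(z)$ is Gorenstein, there is $v\in\Lambda_{\tau-m}$ with $uv\notin\Lambda_{\tau-1}$. This proves nondegeneracy. It also shows that $u\notin\Lambda_i^\perp$ if $m\ge\tau-i$, which gives the opposite inclusion.

Finally, $w\in(g)$ means that $w/g\in\Lambda_{i-e}$, and $\Lambda_{i-e}=\Lambda_{s-i}^\perp$.
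\end{proof}

\subsection{General parameters}

\begin{lemma}\label{general}
Let $R$ be a graded Cohen--Macaulay algebra of dimension $r\ge1$.
\begin{itemize}
\item[(1)] If $R$ is reduced and $r\ge2$, then $R/(g)$ is reduced for a general form $g$ of any given positive degree.
\item[(2)] Fix degrees $e_1,\dots,e_r\ge1$ and integers $a\le b$. Consider the tuples $(g_1,\dots,g_r,L)$ such that the $g_i\in[R]_{e_i}$ are a system of parameters and $\times L^{b-a}$ is injective on $[R/(g_1,\dots,g_r)]_a$. They form an open subset of $\prod_i[R]_{e_i}\times[R]_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The scheme $\Proj R/(g)$ is reduced by Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}. The ring $R/(g)$ has positive depth, so it is reduced too.

(2) Being a system of parameters is an open condition. For such systems, the ideal $J=(g_1,\dots,g_r)$ has constant Hilbert function. The rank of our map is
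\[
\dim\big(L^{b-a}[R]_a+[J]_b\big)-\dim[J]_b,
\]
which is therefore lower semicontinuous.
\end{proof}

\section{A Gordan--Noether identity and Hesse's claim}\label{identity}

In this section $\Lambda$ is any finite-dimensional commutative $K$-algebra. We fix a linear map $\varphi:\Lambda\to K$ and subspaces $V\subset W\subset\Lambda$ such that $W$ contains a unit. For a unit $g\in W$ we set
\[
N(g)=\{u\in V \mid \varphi(uv/g)=0\ \text{ for all } v\in V\}.
\]
Let $\Omega\subset W$ be the dense open set of units $g$ for which $\dim N(g)$ is minimal.

If $\lambda$ is an eigenvalue of the multiplication by $y\in\Lambda$, we denote by $\varepsilon_\lambda$ the idempotent that generates the corresponding generalized eigenspace. For $\Lambda=K^m$, this is the characteristic function of the level set $\{y=\lambda\}$. Note that $\Lambda$ has only finitely many idempotents.

\begin{proposition}\label{key}
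Let $g\in\Omega$, $u\in N(g)$ and $y=u/g$. Then:
\begin{itemize}
\item[(1)] $\varphi(vy^m)=0$ for all $v\in V$ and all $m\ge1$;
\item[(2)] $\varphi(\varepsilon_\lambda V)=0$ for every nonzero eigenvalue $\lambda$ of $y$.
\end{itemize}
\end{proposition}

\begin{proof}
The spaces $N(g)$ are the kernels of a family of bilinear forms of constant rank on $\Omega$. So they form a subbundle $N$ of $\Omega\times V$. On an affine open subset of $\Omega$, every vector in a fibre of $N$ extends to a regular section.

We work on such a subset and regard $g$ as the variable point. To prove (1), we show by induction on $m$ that
\begin{equation}\label{ind}
\varphi\left(\frac{v\,u_1\cdots u_m}{g^m}\right)=0
\end{equation}
for all $v\in V$ and all regular sections $u_1,\dots,u_m$ of $N$. For $m=1$ this is the definition of $N$.

Assume \eqref{ind} for some $m\ge1$. It is a pointwise statement, so it also holds when $v$ is a regular $V$-valued function. In particular, for any sections $u_0,\dots,u_m$ of $N$, the function $\varphi(u_0\cdots u_m/g^m)$ is identically zero. Since $V\subset W$, we may differentiate it in the direction of a vector $v\in V$. As $\partial_vg=v$, we get
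\[
\sum_{i=0}^m\varphi\left(\frac{(\partial_vu_i)\prod_{k\ne i}u_k}{g^m}\right)
-m\,\varphi\left(\frac{v\,u_0\cdots u_m}{g^{m+1}}\right)=0 .
\]
Each $\partial_vu_i$ takes values in $V$, so each term of the sum vanishes by \eqref{ind}. Dividing by $m$, we obtain \eqref{ind} for $m+1$.

For (2), let $\lambda\neq0$. By the Chinese remainder theorem, $\varepsilon_\lambda$ is a polynomial in $y$ without constant term. So (2) follows from (1).
\end{proof}

\begin{remark}\label{origin}
For $V=W$, the form $\varphi(uv/g)$ is formally the hessian of the function $\varphi(g\log g)$. Part (1) is then the analogue of the identity of Gordan and Noether \cite{GN}, which says that a gradient map is constant along the lines in the kernel of its differential. Differential arguments of this kind are applied to Gorenstein algebras in \cite{BFP}.

For $\Lambda=K^m$ and $\varphi(V)=0$, the gradient of $\varphi(g\log g)$ is the logarithm of a Horn--Kapranov parametrization \cite{Ka}. The idempotents in (2) then correspond to the subsets with zero sum that appear in the study of dual defective toric varieties \cite{CC}. Our contribution is to recognize this hessian in the Lefschetz maps, with the \emph{parameter} $g$ as the variable in place of the Lefschetz element.
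\end{remark}

The first application needs no hypothesis on the points or on the coefficients.

\begin{theorem}\label{hesse}
Let $p_1,\dots,p_m\in K^{n+1}$ be nonzero vectors, let $\ell_i=\sum_kp_{ik}x_k$, and let $c_1,\dots,c_m\in K$. Fix integers $1\le e\le s/2$. For a general $g\in[S]_e$, the form
\[
F_g=\sum_{i=1}^m\frac{c_i}{g(p_i)}\,\ell_i^{\,s}
\]
either is zero or satisfies $\hess^e_{F_g}\ne0$. In particular, for a general linear form $g$, the classical hessian of a nonzero $F_g$ vanishes only if $V(F_g)$ is a cone.
\end{theorem}

\begin{proof}
Evaluation at the $p_i$ maps $S$ to $\Lambda=K^m$. Let $V=W$ be the image of $[S]_e$, and put $\psi(w)=\sum_i c_iw_i$. For $w\in[S]_s$ we have $w(F_g)=s!\,\psi(w/g)$. Hence
\begin{equation}\label{ann}
w\in[S]_i\ \text{ annihilates }F_g\iff\psi\big(w[S]_{s-i}/g\big)=0 .
\end{equation}

Call an idempotent $\varepsilon\in\Lambda$ \emph{null} if $\psi(\varepsilon[S]_{s-e})=0$. As $L$ varies in $[S]_1$, the spaces $L^{s-2e}[S]_e$ span $[S]_{s-e}$. So, if $\varepsilon$ is not null, $\psi(\varepsilon L^{s-2e}V)=0$ is a proper closed condition on $L$. Fix $L$ outside these finitely many closed sets. Put $\varphi(w)=\psi(L^{s-2e}w)$, and take any $g\in[S]_e$ whose image lies in $\Omega$.

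Let $u\in[S]_e$ be such that $L^{s-2e}u$ annihilates $F_g$. By \eqref{ann}, the image of $u$ lies in $N(g)$. Write $u/g=\sum_{\lambda\neq0}\lambda\varepsilon_\lambda$. By Proposition \ref{key} and the choice of $L$, all these $\varepsilon_\lambda$ are null. Thus $\psi(u[S]_{s-e}/g)=0$, that is, $u$ annihilates $F_g$.

So, if $F_g\neq0$, the map $\times L^{s-2e}$ is injective on $[A_{F_g}]_e$, and Theorem \ref{MW} applies.
\end{proof}

\begin{example}
Every form is a linear combination of powers of linear forms. So it equals $F_{g_0}$ for suitable $p_i$, $c_i$ and a linear form $g_0$. This applies to the Perazzo cubic $x_0x_3^2+x_1x_3x_4+x_2x_4^2$, and so the generality of $g$ is needed in Theorem \ref{hesse}. Not being a cone is an open condition. Therefore, whichever decomposition of this cubic we choose, moving $g_0$ alone makes the classical hessian nonzero.
\end{example}

\section{General Artinian reductions and the Lefschetz properties}\label{reductions}

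We start in dimension one, without assuming reducedness. Up to the degree of the parameter, nilpotent forms turn out to be the only obstruction to the SLP.

\begin{theorem}\label{nilpotent}
Let $R$ be a graded Gorenstein algebra of dimension one with $h$-vector $(h_0,\dots,h_\tau)$. Let $e\ge1$, $s=\tau+e-1$ and $0\le j\le\min\{e,s/2\}$. For each $M$ in a dense open subset of $[R]_1$, there is a dense open set of forms $g\in[R]_e$ with the following property: every element of the kernel of
\[
\times M^{s-2j}:[R/(g)]_j\longrightarrow[R/(g)]_{s-j}
\]
is the class of a nilpotent element of $[R]_j$.
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{residue}, which gives $\Lambda_{s-j}^\perp=\Lambda_{j-e}$. As $M$ varies, the spaces $M^{s-2j}\Lambda_j$ span $\Lambda_{s-j}$. There are finitely many idempotents $\varepsilon\in\Lambda$. Hence, for $M$ in a dense open set, all of them satisfy
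\begin{equation}\label{idem}
\rho(\varepsilon M^{s-2j}\Lambda_j)=0\ \Longrightarrow\ \varepsilon\in\Lambda_{j-e}.
\end{equation}
Fix such an $M$. We apply Proposition \ref{key} to
\[
V=\Lambda_j\subset W=\Lambda_e,\qquad \varphi(w)=\rho(M^{s-2j}w).
\]

Let $g\in\Omega$, and let $u\in[R]_j$ satisfy $M^{s-2j}u\in(g)$. By Lemma \ref{residue}, $u\in N(g)$. By Proposition \ref{key} and \eqref{idem}, we have $\varepsilon_\lambda\in\Lambda_{j-e}$ for every nonzero eigenvalue $\lambda$ of $y=u/g$.

If $y$ has no nonzero eigenvalue, then $y$ is nilpotent, and so is $u$. Suppose that it has one, say $\lambda$. Then $\Lambda_{j-e}\ne0$, so $j=e$ and $\varepsilon_\lambda\in\Lambda_0=K$. Thus $\varepsilon_\lambda=1$, which means that $y-\lambda$ is nilpotent. Therefore $u-\lambda g$ is a nilpotent element of $[R]_j$ with the same class as $u$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
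Let $R$ be a reduced graded Gorenstein algebra of dimension $r\ge1$. Fix integers $e_1\ge\cdots\ge e_r\ge1$, and put $e_2=1$ if $r=1$. Let $g_i\in[R]_{e_i}$ and $L\in[R]_1$ be general. Let $s$ be the socle degree of $A=R/(g_1,\dots,g_r)$, and let $0\le a<b$ with $a+b\le s$. Then
\[
\times L^{b-a}:[A]_a\longrightarrow[A]_b
\]
is injective in each of the following cases:
\begin{itemize}
\item[(1)] $a\le e_1$;
\item[(2)] $b\le e_1+e_2$.
\end{itemize}
In particular, $A$ has the WLP if $s\le2(e_1+e_2)$, and it has the SLP if $s\le2e_1+e_2+1$.
\end{theorem}

\begin{proof}
There are finitely many pairs $(a,b)$. By Lemma \ref{general}(2), it is enough to find, for each pair, one system of parameters and one linear form for which the map is injective.

\smallskip
\noindent{\bf Case 1:} $a\le e_1$. By Lemma \ref{general}(1), we can choose $g_2,\dots,g_r$ so that $R/(g_2,\dots,g_r)$ is reduced. This algebra is Gorenstein of dimension one. We apply Theorem \ref{nilpotent} to it, with $e=e_1$ and $j=a$. We obtain $g_1$ and $L$ such that $\times L^{s-2a}$ is injective on $[A]_a$. Since $b-a\le s-2a$, the map $\times L^{b-a}$ is injective as well.

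\smallskip
\noindent{\bf Case 2:} $b\le e_1+e_2$. If $r=1$, then $a\le e_1$ and we are in Case 1. So let $r\ge2$. The idea is to exchange the roles of $L^{b-a}$ and $g_2$.

Choose $g_3,\dots,g_r$ so that $D=R/(g_3,\dots,g_r)$ is reduced of dimension two. Then choose a linear nonzerodivisor $L$ so that $D/(L)$ is reduced. For $k\ge1$, the algebra $D/(L^k)$ is Gorenstein of dimension one, and its nilradical is generated by $L$. If $L,g_1$ is a system of parameters of $D$, then
\[
C_k=D/(L^k,g_1)\quad\text{has socle degree}\quad \sigma_k=s-e_2+k .
\]

We now choose a general linear form $M$, and after it a general form $g_1$ of degree $e_1$. Then both $L,g_1$ and $M,g_1$ are systems of parameters of $D$. Moreover, the conclusion of Theorem \ref{nilpotent} holds for $D/(L^k)$, for all $1\le k\le s$ and all $0\le j\le\min\{e_1,\sigma_k/2\}$.

\smallskip
\emph{Claim. If $1\le k\le s$, $j\le e_1$ and $2j+e_2\le\sigma_k$, then $\times M^{e_2}$ is injective on $[C_k]_j$.}

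\smallskip
We use induction on $k$, and we may assume $j\ge0$. Let $u\in[C_k]_j$ satisfy $M^{e_2}u=0$. Since $e_2\le\sigma_k-2j$, we also have $M^{\sigma_k-2j}u=0$. By Theorem \ref{nilpotent}, $u$ is the class of $Lu'$ for some $u'\in[D]_{j-1}$. If $k=1$, this gives $u=0$.

Let $k>1$. Because $L$ is a nonzerodivisor on $D/(g_1)$, the relation $LM^{e_2}u'=0$ in $C_k$ yields $M^{e_2}u'=0$ in $C_{k-1}$. We have $2(j-1)+e_2\le\sigma_{k-1}$, so $u'=0$ in $C_{k-1}$ by induction. Hence $u=0$ in $C_k$, and the Claim is proved.

\smallskip
Take $g_2=M^{e_2}$ and $k=b-a$. Let $w\in[D/(g_1)]_a$ represent an element of $[A]_a$ killed by $L^k$. Then
\[
L^kw=M^{e_2}u\quad\text{in } D/(g_1),
\]
where $u$ has degree $j=b-e_2\le e_1$. Furthermore,
\[
2j+e_2=(a+b)+k-e_2\le\sigma_k .
\]
By the Claim, $u=L^ku''$ in $D/(g_1)$ for some $u''$. Cancelling $L^k$, we get $w=M^{e_2}u''$, so $w=0$ in $A$. This completes Case 2.

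\smallskip
If $s\le2(e_1+e_2)$, then every integer $b\le(s+1)/2$ satisfies (2), and $A$ has the WLP. If $s\le2e_1+e_2+1$, then every pair $(a,s-a)$ with $a<s/2$ satisfies (1) or (2), and $A$ has the SLP.
\end{proof}

\begin{corollary}\label{linear}
Let $X\subset\PP^n$ be a nonempty reduced arithmetically Gorenstein scheme with $h$-vector $(h_0,\dots,h_\tau)$, where $\tau\ge2$. Let $F$ be the dual generator, in $h_1$ variables, of its Artinian reduction by general linear forms. Then the hessian of $F$ is not identically zero. Equivalently, the polar map of $F$ is dominant.
\end{corollary}

\begin{proof}
For $\tau=2$, the form $F$ is a nondegenerate quadric. For $\tau\ge3$, apply Theorem \ref{main} with all $e_i=1$ and $(a,b)=(1,\tau-1)$, and then Theorem \ref{MW}.
\end{proof}

\begin{example}
Let $X$ be a reduced arithmetically Gorenstein curve with $h$-vector $(h_0,\dots,h_\tau)$, possibly reducible and with arbitrary singularities. Cut its coordinate ring by two general forms of degrees $e_1\ge e_2$. Here $s=\tau+e_1+e_2-2$. So the quotient has the WLP if $e_1+e_2\ge\tau-2$, and it has the SLP if $e_1\ge\tau-3$.
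\end{example}

The next inequalities were proved by Stanley \cite{St} for Cohen--Macaulay domains, using uniform position. In the Gorenstein case irreducibility is not needed.

\begin{corollary}\label{stanley}
Let $(h_0,\dots,h_\tau)$ be the $h$-vector of a reduced graded Gorenstein algebra of positive dimension. If $e\ge1$, $m\ge1$ and $m+e<\tau$, then
\[
h_1+\cdots+h_e\le h_{m+1}+\cdots+h_{m+e}.
\]
\end{corollary}

\begin{proof}
Take general parameters of degrees $e,1,\dots,1$. Then $s=\tau+e-1$ and $\dim[A]_i=h_{i-e+1}+\cdots+h_i$. Apply Theorem \ref{main}(1) with $(a,b)=(e,m+e)$.
\end{proof}

\section{Complete intersections and the WLP}\label{cisection}

In this section no equation is general. The variable of Proposition \ref{key} will be the Lefschetz element itself. The idempotents can no longer be excluded by a general choice as in \eqref{idem}, and we exclude them by counting points. We need the following theorem of Lov\'asz.

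\begin{theorem}[\cite{Lo}]\label{lovasz}
Let $W_1,\dots,W_t$ be nonzero subspaces of $K^{n+1}$, and let $H$ be a general hyperplane through the origin. Then
\[
\dim\sum_{k=1}^t(W_k\cap H)=\min_{\mathcal P}\ \sum_{B\in\mathcal P}\Big(\dim\sum_{k\in B}W_k-1\Big),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,t\}$.
\end{theorem}

From now on $Z\subset\PP^n$ is a reduced complete intersection of forms $f_1,\dots,f_n$ of degrees $d_1\ge\cdots\ge d_n\ge2$. We put $R=S/(f_1,\dots,f_n)$ and $\tau=\sum_i(d_i-1)$.

\begin{lemma}\label{cover}
If $Z$ is contained in a union of linear subspaces of $\PP^n$ of positive dimensions $m_1,\dots,m_q$, then $m_1+\cdots+m_q\ge n$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a linear subspace of dimension $m\ge1$. The base locus of $[I_Z]_{d_k}$ lies in $V(f_k,\dots,f_n)$, which has dimension $k-1$. Hence general forms in $I_Z$ of degrees $d_m,d_{m-1},\dots,d_1$, taken in this order, cut $\Pi$ down to a finite scheme. By B\'ezout's theorem, $|Z\cap\Pi|\le d_1\cdots d_m$.

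Suppose that $\sum_km_k\le n-1$, and let $m=\max_km_k$. Then $q\le n-m$, and so
\[
|Z|\le(n-m)\,d_1\cdots d_m<2^{n-m}d_1\cdots d_m\le d_1\cdots d_n=|Z|.
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{ci}
Let $f$ be any form of degree $d\ge1$ that vanishes at no point of $Z$. Let $A=S/(f_1,\dots,f_n,f)$, which has socle degree $s=\tau+d-1$. For a general linear form $L$, the map $\times L:[A]_{b-1}\to[A]_b$ is injective for all $b\le\min\{d+1,(s+1)/2\}$. In particular, $A$ has the WLP if $d\ge\tau-3$.
\end{theorem}

\begin{proof}
We use Lemma \ref{residue} and represent the points of $Z$ by vectors with $z=1$. Then $\Lambda$ is the algebra of functions on $Z$. Put
\[
\varphi(w)=\rho(fw)=\sum_{p\in Z}c_p\,w(p).
\]
All the $c_p$ are nonzero, because the pairing defined by $\rho$ is nondegenerate and $f$ is a unit of $\Lambda$.

Suppose that $Lw=fu$ in $R$, with $w\in[R]_{b-1}$ and $u\in[R]_j$, where $j=b-d$. Our hypotheses say that $j\le1$ and $2j+d\le\tau$. It is enough to prove that $u\in(L)$, since then $w\in(f)$. This is clear if $j<0$.

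\smallskip
\noindent{\bf Case 1:} $j=0$. If $u\neq0$, then $f/L\in\Lambda_{d-1}\subset\Lambda_{\tau-1}$. Hence $\sum_pc_p/L(p)=0$. But this rational function of $L$ has a pole along each of the distinct hyperplanes $L(p)=0$. So it does not vanish at a general $L$.

\smallskip
\noindent{\bf Case 2:} $j=1$. Now $d\le\tau-2$, so $\Lambda_d\subset\Lambda_{\tau-2}=\Lambda_1^\perp$. We apply Proposition \ref{key} with $V=W=\Lambda_1$, which we identify with $[S]_1$. Both $f$ and $w=fu/L$ belong to $\Lambda_d$. Therefore $\varphi(V)=0$ and $u\in N(L)$. It remains to show that $N(L)=KL$ for general $L$.

Assume the contrary. For each $L\in\Omega$, choose $u\in N(L)\setminus KL$, and consider the partition of $Z$ into the level sets of $u/L$. The characteristic function $\varepsilon$ of each level set satisfies $\varphi(\varepsilon V)=0$. For the nonzero levels this is Proposition \ref{key}(2). For the zero level it follows by subtraction from $\varphi(V)=0$. Since $1\in V$ and all $c_p\ne0$, no level set consists of a single point.

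There are finitely many partitions of $Z$. So the same one, say $Z=Z_1\cup\dots\cup Z_t$, occurs for a Zariski dense set of forms $L$. Let $W_k\subset K^{n+1}$ be the span of $Z_k$, so that $\dim W_k\ge2$. Let $H$ be the hyperplane $L=0$.

On each $W_k$, the linear form $u$ is a constant multiple of $L$. Hence $u$ vanishes on $\sum_k(W_k\cap H)$. As $u$ is not proportional to $L$, this sum has dimension at most $n-1$. This happens for a dense set of hyperplanes, so Theorem \ref{lovasz} applies to one of them.

It follows that $Z$ is covered by linear subspaces of $\PP^n$ whose dimensions are positive and add up to at most $n-1$. This contradicts Lemma \ref{cover}.

\smallskip
Finally, if $d\ge\tau-3$, then $(s+1)/2<d+2$. So the injectivity holds for all $b\le(s+1)/2$, and $A$ has the WLP.
\end{proof}

\section{Final comments}

We end by showing that Theorem \ref{main} needs reducedness and that its bounds are optimal for linear parameters.

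\begin{example}
Let $F$ be a Perazzo form of degree $s\ge3$ in five variables, as in \cite{FMM}, and let $R=A_F[z]$. This is a Gorenstein algebra of dimension one, and its quotient by a general linear form is isomorphic to $A_F$. The map $\times L^{s-2}:[A_F]_1\to[A_F]_{s-1}$ is never injective. So Theorem \ref{main} fails for non-reduced algebras. In agreement with Theorem \ref{nilpotent}, the kernel consists of classes of nilpotent linear forms of $R$.
\end{example}

\begin{remark}\label{sharp}
In \cite{U} there is a graded Gorenstein domain with $h_2=h_4=147$ and $h_3=146$. No linear Artinian reduction of it has an injective map from degree $a=2$ to degree $b=3$. Here $a=e_1+1$ and $b=e_1+e_2+1$. So, for linear parameters, neither bound in Theorem \ref{main} can be increased. We do not know whether the bounds are optimal for parameters of higher degree.
\end{remark}

The source of these bounds is the inclusion $V\subset W$ in Proposition \ref{key}. The induction needs to differentiate $g$ in every direction of the space on which the bilinear form is defined. For an arbitrary complete intersection only the linear form $L$ can move. This is why Theorem \ref{ci} stops at $j=1$, and why the method does not reach the full conjecture for complete intersections.

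\end{document}
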